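\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pout}{P_{\rm out}}
\newcommand{\perr}{P_{\rm err}}

\title{A Short Proof of the Diversity Order of\\
Single-Carrier Frequency-Domain Equalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
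This paper gives a short proof of the formula of Tajer and Nosratinia for the
outage diversity of the minimum mean-square error (MMSE) single-carrier
frequency-domain equalizer: with channel memory $\nu$, block length $L$ and rate
$R$, the diversity is $d=\min\{\nu,\lfloor 2^{-R}L\rfloor\}+1$. The proof uses a
Vandermonde determinant, one inequality for the sorted subcarrier gains, and one
integral. It covers every block length and every rate, including the rates at
which $d$ jumps, and it determines the outage probability up to a constant
factor. We also examine the companion claim that the error probability has
diversity $d$. We prove it for long codes, and show that it is false for uncoded
transmission whenever $d>1$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A single-carrier frequency-domain equalizer (SC-FDE) receives blocks of $L$
symbols protected by a cyclic prefix. It applies a discrete Fourier transform
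(DFT), scales each subcarrier, and returns to the time domain for
detection~\cite{Falconer}. Every symbol is spread over all the subcarriers, so an
MMSE equalizer can tolerate a few faded ones. How many it tolerates depends on
the rate $R$. For a Rayleigh channel with $\nu+1$ taps, the main result of Tajer
and Nosratinia~\cite[Corollary~1]{TN} is that the outage probability has
diversity
\begin{equation}\label{eq:d}
 d=\min\{\nu,\lfloor 2^{-R}L\rfloor\}+1=
 \begin{cases}
 \nu+1, & R\le\log\frac{L}{\nu},\\
 \lfloor 2^{-R}L\rfloor+1, & R>\log\frac{L}{\nu}.
 \end{cases}
\end{equation}

We first recall the existing arguments. The proof in~\cite{TN} begins with
$L=\nu+1$, where the subcarriers are independent, and uses the exponential change
of variables of Zheng and Tse~\cite{ZT}. It then moves to other block lengths by
interpolating between DFT grids and shifting the rate. Mehana and
Nosratinia~\cite{MN} follow this approach for multi-antenna channels. For flat
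multi-antenna channels, Kumar, Caire and Moustakas~\cite{KCM} gave an approximate
analysis that counts the faded eigenvalues. Dupuy and Loubaton~\cite{DL} made it
rigorous for rates strictly between the jumps, by showing that outage forces a
certain ordered eigenvalue to be at most a constant times the inverse
signal-to-noise ratio (SNR). Their cyclic-prefix theorem, specialized to one
antenna, gives \eqref{eq:d} for $R<\log\frac L\nu$.

Our proof borrows two ideas. One is to sort the gains, as in~\cite{DL}. The other
is the standard fact that any $\nu+1$ DFT coefficients determine the channel,
used in diversity analysis by Dusad and Diggavi~\cite{DD}, among others. This
fact removes any need to compare block lengths. What we add is the inequality
\eqref{eq:key} below, which keeps track of how far the weakest gains are from
zero. It handles the rates at which $2^{-R}L$ is an integer together with all the
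others. At those rates a count of faded subcarriers is not enough, and at
$R=\log L$ the outage probability has an extra logarithmic factor.

Theorem~3 of~\cite{TN} further asserts that the pairwise error probability (PEP)
has diversity $d$. This depends on the signaling. We prove that the error
probability of long Gaussian codes has diversity $d$; long codes are also the
setting in which the later paper~\cite{TNA} identifies error with outage. For the
uncoded symbol decisions analyzed in~\cite{TN}, the assertion cannot be proved,
because the diversity is exactly one. That uncoded cyclic-prefix transmission has
asymptotic diversity one is known; see Devillers, Louveaux and
Vandendorpe~\cite{DLV}. We include a direct proof for the PEP defined
in~\cite{TN}.

Section~\ref{sec:system} fixes the model. Section~\ref{sec:outage} contains the
whole proof of \eqref{eq:d}, and Section~\ref{sec:pep} treats error
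probabilities. Section~\ref{sec:zf} covers zero forcing, and
Section~\ref{sec:conclusion} concludes.

\section{System Description}
\label{sec:system}

\subsection{Transmission Model}

Fix integers $\nu\ge0$ and $L\ge\nu+1$ and a rate $R>0$. The taps
$\bh=(h_0,\dots,h_\nu)$ are independent $\CN(0,1)$ variables known to the
receiver, and $\rho$ denotes the SNR. With the prefix removed, a block $\bx$ of
$L$ unit-power symbols is received as
\[
 \by=\sqrt\rho\,\bH\bx+\bn,\qquad \bn\sim\CN(\boldsymbol 0,\bI).
\]
The matrix $\bH=\bF^H\diag(\lambda_k)\bF$ is circulant, where $\bF$ is the
unitary DFT matrix and
\[
 \lambda_k=\sum_{i=0}^{\nu}h_i\,\omega_k^{\,i},\qquad
 \omega_k=e^{-2\pi j(k-1)/L},\qquad k=1,\dots,L.
\]
We define the subcarrier gains $g_k$ and the sum $S$ by
\[
 g_k=\rho|\lambda_k|^2,\qquad S=\sum_{k=1}^L\frac1{1+g_k}.
\]

The MMSE equalizer is $\bW=(\bH^H\bH+\rho^{-1}\bI)^{-1}\bH^H$. Its normalized
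output is $\bz=\rho^{-1/2}\bW\by=\bA\bx+\bw$, where
\begin{equation}\label{eq:output}
 \bA=\bF^H\diag\Big(\frac{g_k}{1+g_k}\Big)\bF,\qquad
 \bw\sim\CN\Big(\boldsymbol 0,\;\bF^H\diag\Big(\frac{g_k}{(1+g_k)^2}\Big)\bF\Big).
\end{equation}
Each diagonal entry of a circulant matrix is the mean of its eigenvalues. Put
$\beta=1-S/L$. Then $A_{\ell\ell}=\beta$, and for independent zero-mean symbols
$\bbe[|z_\ell|^2\mid\bh]=\frac1L\sum_k\frac{g_k^2+g_k}{(1+g_k)^2}=\beta$.
Therefore
\begin{equation}\label{eq:scalar}
 z_\ell=\beta x_\ell+v_\ell,
\end{equation}
where, given $\bh$, the term $v_\ell$ is independent of $x_\ell$ and has variance
$\beta(1-\beta)$. Every stream $\ell$ thus has the
signal-to-interference-plus-noise ratio $\gamma=\beta/(1-\beta)=L/S-1$.

\subsection{Diversity Analysis}

With Gaussian inputs, the mutual information of each stream is
$I=\log(1+\gamma)=\log(L/S)$, where $\log$ has base two. As in~\cite{TN}, the
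outage probability is
\begin{equation}\label{eq:pout}
 \pout=P[I<R]=P[S>m],\qquad m=2^{-R}L\in(0,L).
\end{equation}
A probability $p(\rho)$ has \emph{diversity} $a$ if
$\log p(\rho)/\log\rho\to-a$ as $\rho\to\infty$. Throughout, $\rho\ge2$. The
letters $c$ and $C$ denote positive constants that do not depend on $\rho$ and
may change from line to line. We write $f\asymp f'$ when $cf'\le f\le Cf'$.

\section{Diversity Analysis of MMSE SC-FDE}
\label{sec:mmse}

\subsection{Outage Analysis}
\label{sec:outage}

Let $d=\min\{\nu,\lfloor m\rfloor\}+1$, as in \eqref{eq:d}. The first lemma says
that a set of at most $\nu+1$ gains fades as independent gains would.

\begin{lemma}\label{lem:density}
For any set $K$ of $r\le\nu+1$ indices, the gains $(g_k)_{k\in K}$ have a joint
density $p$ with
\[
 p(u)\le C\rho^{-r}e^{-c\sum_k u_k/\rho}\ \text{ on }[0,\infty)^r,
 \qquad
 p(u)\ge c\rho^{-r}\ \text{ on }[0,\rho]^r .
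\]
\end{lemma}

\begin{proof}
The matrix $(\omega_k^{\,i})_{k\in K,\;0\le i\le\nu}$ has rank $r$, since its
first $r$ columns form a Vandermonde matrix with distinct nodes. Hence
$(\lambda_k)_{k\in K}$ is a nondegenerate complex Gaussian vector. Its density is
at most $Ce^{-c\sum_k|\lambda_k|^2}$ everywhere, and at least $c$ where all
$|\lambda_k|\le1$. Substitute $\lambda_k=\sqrt{u_k/\rho}\,e^{j\theta_k}$, with
area element $du_k\,d\theta_k/(2\rho)$, and integrate over the phases.
\end{proof}

The second lemma is deterministic. Sort the gains as
$g_{(1)}\le\dots\le g_{(L)}$. Since $d-1\le m$, we may set
$T=L/(m-d+1)\in(0,\infty]$.

\begin{lemma}\label{lem:sorted}
If $S>m$, then $t=g_{(d)}$ satisfies $t<T$, and $g_{(k)}<L(L+1)/(1+t)$ for all
$k<d$.
\end{lemma}

\begin{proof}
In $S$, write the terms of the $d-1$ weakest gains as
$1-g_{(k)}/(1+g_{(k)})$, and bound each remaining term by $1/(1+t)$. Then $S>m$
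gives
\begin{equation}\label{eq:key}
 (m-d+1)+\sum_{k<d}\frac{g_{(k)}}{1+g_{(k)}}<\frac{L}{1+t}.
\end{equation}
The summands on the left are nonnegative, so each is less than $L/(1+t)$. The
first gives $t<T$. For $g=g_{(k)}$ with $k<d$ we get $g(1+t)<L(1+g)$. Since
$t\ge g$, this forces $g<L$, and hence $g(1+t)<L(1+L)$.
\end{proof}

These two lemmas yield the main result.

\begin{theorem}[Outage Probability]\label{th:outage}
For all $\nu\ge0$, $L\ge\nu+1$ and $R>0$, the outage probability of MMSE SC-FDE
has the diversity $d$ given in \eqref{eq:d}. More precisely,
$\pout\asymp\rho^{-d}$, except that $\pout\asymp\rho^{-2}\ln\rho$ when
$R=\log L$ and $\nu\ge1$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Take a union bound over the at most $L^d$ ordered choices of
the $d$ weakest subcarriers. In outage, Lemma~\ref{lem:sorted} confines the last
of these gains to $t<T$, and the other $d-1$ to an interval of length
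$L(L+1)/(1+t)$. By Lemma~\ref{lem:density},
\begin{equation}\label{eq:integral}
 \pout\le C\rho^{-d}\int_0^T\frac{e^{-ct/\rho}}{(1+t)^{d-1}}\,dt .
\end{equation}
The integral is at most $T$, and it is at most $1$ if $d\ge3$. Since $T=\infty$
means $d-1=m>0$, the only case left is $d=2$, $m=1$. This is the exceptional case
of the theorem. There, splitting at $t=\rho$ bounds the integral by
$\ln(1+\rho)+1/c$.

\emph{Lower bound.} Fix $\varepsilon\in(0,1]$. By Lemma~\ref{lem:density}, the
event $g_1,\dots,g_d\le\varepsilon$ has probability at least
$c\varepsilon^d\rho^{-d}$. We check that it implies outage if the constant
$\varepsilon$ is small enough. If $d>m$, then $S\ge d/(1+\varepsilon)>m$.
Otherwise $d=\nu+1$, and $\lambda_1,\dots,\lambda_d$ determine $\bh$ through an
invertible Vandermonde matrix. Every $\lambda_k$ is then a fixed linear
combination of them, so all $g_k\le C\varepsilon$ and
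$S\ge L/(1+C\varepsilon)>m$.

This proves \eqref{eq:d}. To see that the logarithm is present when $m=1$ and
$\nu\ge1$, note that $g_1g_2<1$ is equivalent to
$\frac1{1+g_1}+\frac1{1+g_2}>1$, and so implies outage. The region $u_1u_2<1$ in
$[0,\rho]^2$ has area at least $\ln\rho$, so Lemma~\ref{lem:density} gives
$\pout\ge c\rho^{-2}\ln\rho$.
\end{proof}

\subsection{Error Probability Analysis}
\label{sec:pep}

We begin with coded transmission, where the channel stays fixed over a codeword
of $n$ blocks. Each of the $L$ streams has its own codebook of
$M=\lceil2^{nR}\rceil$ words of length $n$. All codebook entries are independent
$\CN(0,1)$ variables, and the messages are independent and uniform. Stream $\ell$
is decoded from its own equalizer outputs
$z=(z_\ell(1),\dots,z_\ell(n))$, by choosing the word $x$ in its codebook that
minimizes $\|z-\beta x\|$. Let $\perr^{(n)}$ be the error probability of this
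decoder, averaged over the channel, the noise, the messages and the codebooks.

\begin{theorem}[Coded Diversity Gain]\label{th:coded}
For every $\rho$, we have $\lim_{n\to\infty}\perr^{(n)}=\pout$. Hence the
limiting error probability has diversity $d$, and so does $\perr^{(n(\rho))}$
whenever $n(\rho)$ grows fast enough.
\end{theorem}

\begin{proof}
Condition on $\bh\ne\boldsymbol0$. The symbols sent on the other streams are
independent Gaussians, independent of the codebook and message of stream $\ell$.
So \eqref{eq:scalar} is a memoryless additive Gaussian noise channel with SNR
$\gamma$, and the decoder is the maximum likelihood decoder for it. We apply the
classical threshold arguments of Shannon~\cite{Shannon} and of Verd\'u and
Han~\cite{VH}.

Let $f(z|x)$ be the density of $n$ uses of this channel, and let $q(z)$ be the
output density under Gaussian input. Put $\iota(x,z)=\log(f(z|x)/q(z))$ and
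$\tau=n(I+R)/2$. For the transmitted word, $\iota/n\to I$ in probability by the
law of large numbers.

Suppose $I>R$. Any other word $x'$ is independent of $z$, so
$\bbe[2^{\iota(x',z)}]=1$ and $P[\iota(x',z)\ge\tau]\le2^{-\tau}$. The error
probability is therefore at most $P[\iota<\tau]+M2^{-\tau}$, which tends to $0$.

Suppose $I<R$. We have $f\le2^\tau q$ wherever $\iota\le\tau$, and the $M$
decoding regions are disjoint. The probability of correct decoding is therefore
at most $P[\iota>\tau]+2^\tau/M$, which tends to $0$.

Finally, $S$ is strictly decreasing along every ray from $\bh=\boldsymbol0$, so
$P[I=R]=P[S=m]=0$. Averaging over $\bh$ by bounded convergence gives the limit.
The remaining claims follow from Theorem~\ref{th:outage}.
\end{proof}

We turn to uncoded transmission. Let the entries of $\bx$ come from a fixed
finite constellation, independently of the channel and the noise, and let
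$s\ne s'$ be two constellation points. The PEP defined in~\cite{TN} is
\[
 P[s\to s']=P\big[\,|z_\ell-s|>|z_\ell-s'|\ \big|\ x_\ell=s\,\big].
\]

\begin{theorem}[Uncoded Diversity Gain]\label{th:uncoded}
For all $\nu$ and $L$ and every finite constellation,
$c\rho^{-1}\le P[s\to s']\le C\rho^{-1}\ln\rho$. The PEP therefore has diversity
one.
\end{theorem}

\begin{proof}
Let $B$ bound the moduli of the constellation points. By \eqref{eq:output}, given
$\bh$ and $\bx$ we have $z_\ell\sim\CN(\mu,\sigma^2)$, with
\[
 \mu=(\bA\bx)_\ell,\qquad |\mu|\le\|\bx\|\le B\sqrt L,\qquad
 \sigma^2=\frac1L\sum_{k=1}^L\frac{g_k}{(1+g_k)^2}.
\]
The event $1\le g_1\le2$ has probability at least $c/\rho$ by
Lemma~\ref{lem:density}, and on it $\sigma^2\ge2/(9L)$. The error region is a
half-plane whose boundary contains $(s+s')/2$, a point within distance
$B(\sqrt L+1)$ of $\mu$. On this event the conditional error probability is thus
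at least $Q\big(3B\sqrt L(\sqrt L+1)\big)>0$, where $Q$ is the Gaussian tail
function. This proves the lower bound.

Row $\ell$ of $\bI-\bA$ has squared norm $\frac1L\sum_k(1+g_k)^{-2}\le S/L$.
Hence $|\mu-s|^2\le B^2S$, and also $\sigma^2\le S$. By Lemma~\ref{lem:density},
\[
 \bbe\big[|z_\ell-s|^2\mid x_\ell=s\big]\le(B^2+1)\,\bbe S
 \le\frac C\rho\int_0^\infty\frac{e^{-ct/\rho}}{1+t}\,dt\le\frac{C\ln\rho}{\rho}.
\]
An error requires $|z_\ell-s|\ge|s-s'|/2$, so Markov's inequality gives the upper
bound.
\end{proof}

\begin{remark}
Theorem~\ref{th:uncoded} contradicts the uncoded statement in Lemma~4 and
Theorem~3 of~\cite{TN} whenever $d\ge2$. For example, binary signaling with
$\nu=3$, $L=10$ and $R=1$ has $d=4$, but PEP diversity one. The proof of that
lemma integrates a conditional error bound that is not uniform over channels with
a gain of order one. Such channels have probability of order $1/\rho$. Steeper
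slopes can still be observed at moderate SNR when the block is long~\cite{DLV}.
\end{remark}

\section{Zero-Forcing Diversity}
\label{sec:zf}

Lemma~\ref{lem:density} also recovers the zero-forcing
result~\cite[Theorem~4]{TN}. With $\bW=\bH^{-1}$, the output $z_\ell$ is $x_\ell$
plus $\CN(0,1/\gamma_{\rm ZF})$ noise, where $\gamma_{\rm ZF}=L/\sum_kg_k^{-1}$.

\begin{theorem}\label{th:zf}
For zero-forcing SC-FDE, the outage probability and the uncoded PEP are both
$\asymp\rho^{-1}$.
\end{theorem}

\begin{proof}
Both have the form $\bbe\,\phi(\gamma_{\rm ZF})$. For outage, $\phi$ is the
indicator of $[0,2^R-1)$, and for the PEP, $\phi(u)=Q(|s-s'|\sqrt{u/2})$. In each
case $\phi$ is nonincreasing, integrable and positive near zero. Since
$\min_kg_k\le\gamma_{\rm ZF}\le Lg_1$,
\[
 \bbe\,\phi(Lg_1)\le\bbe\,\phi(\gamma_{\rm ZF})\le\sum_{k=1}^L\bbe\,\phi(g_k).
\]
Both bounds are $\asymp\rho^{-1}$ by Lemma~\ref{lem:density} with $r=1$.
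\end{proof}

\section{Discussion and Conclusion}
\label{sec:conclusion}

The formula \eqref{eq:d} is the smaller of two counts. Fading
$\lfloor m\rfloor+1$ subcarriers causes outage, and fading $\nu+1$ of them fades
the whole channel. Up to $\nu+1$ subcarriers, each fade costs a factor $1/\rho$.
When $m$ is an integer at most $\nu$, outage can also come from $m$ unusually
deep fades, and \eqref{eq:integral} shows that this costs as much as one more
fade, up to a logarithm when $m=1$. The exponent depends on $L$ and $R$ only
through $m$, so the invariance under a change of block length, which is an
intermediate step in~\cite{TN}, is here a consequence.

The law of the taps enters Theorem~\ref{th:outage} only through
Lemma~\ref{lem:density}. The theorem therefore holds, with the same proof, for
circular Gaussian taps with any nonsingular covariance matrix. As a statement
about errors, \eqref{eq:d} describes long codes, and does not hold for uncoded
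symbol decisions unless $d=1$.

\end{document}
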